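\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[hidelinks]{hyperref}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\Qbar{{\overline{\mathbb Q}}}
\def\Qtr{{\mathbb Q^{\operatorname{tr}}}}
\def\Qab{{\mathbb Q^{\operatorname{ab}}}}
\def\Kab{{K^{\operatorname{ab}}}}
\def\Kabl{{K^{\operatorname{ab},\ell}}}
\def\OO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Definability and undecidability in maximal abelian extensions via abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\ZZ$ is first-order definable in the ring of integers of an algebraic field $L$ whenever some abelian variety has finite positive rank over a subfield $L_0$ and some prime $\ell$ satisfies $\ell^\infty\nmid[L:L_0]$.
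There is no condition on the archimedean places, and the rank over $L$ may be infinite.
We apply this to the maximal abelian extension $\Kab$ of an arbitrary number field $K$.
If a single abelian variety over $K$ of positive rank has finite rank over the pro-$\ell$ part of $\Kab$, for a single $\ell$, then one formula defines $\ZZ$ in the ring of integers of every abelian extension of $K$.
Assuming instead that Tate--Shafarevich groups of elliptic curves are finite, we prove that the ring of integers of $\Kab$ is definable in $\Kab$.
Under both hypotheses, the field $\Kab$ is undecidable.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{A motivating example}
Let $K$ be a number field and let $\Kab$ be its maximal abelian extension.
For $K=\QQ$, Springer \cite{Springer26} recently defined $\ZZ$ in the ring of integers of $\Qab$.
He asked whether this ring is definable in $\Qab$, and whether the field $\Qab$ is decidable.
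Mazur, Rubin and Shlapentokh \cite{MRS26} then defined $\ZZ$ in the ring of integers of every abelian extension of $\QQ$.

Both proofs use the fact that these fields lie in $\Qtr(i)$, where $\Qtr$ is the field of totally real numbers.
The next example, $\QQ(i)^{\operatorname{ab}}$, already has infinite degree over its maximal totally real subfield.
Our aim is to treat the same questions for every $K$.
We do not achieve this unconditionally.
Write $\Kabl$ for the maximal abelian pro-$\ell$ extension of $K$, and consider two hypotheses.

\begin{itemize}
\item[$(\mathrm R_K)$] There are a prime $\ell$ and an abelian variety $A/K$ such that $A(K)$ is infinite and $A(\Kabl)$ has finite rank.
\item[$(\mathrm S_K)$] For every elliptic curve over a finite abelian extension of $K$, the $2$-primary part of the Tate--Shafarevich group is finite.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $K$ be any number field.
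\begin{enumerate}[(a)]
\item Assume $(\mathrm R_K)$. Then one parameter-free formula defines $\ZZ$ in $\OO_L$ for every abelian extension $L/K$. In particular, $\OO_{\Kab}$ is undecidable.
\item Assume $(\mathrm S_K)$. Then $\OO_{\Kab}$ is definable in $\Kab$.
\item Assume both. Then $\ZZ$ is definable without parameters in $\Kab$, and the first-order theory of $\Kab$ is undecidable.
\end{enumerate}
\end{theorem}

Hypothesis $(\mathrm S_K)$ is a case of a standard conjecture.
We discuss $(\mathrm R_K)$ in Section~\ref{subsec:hyp}.

\subsection{The construction of Mazur, Rubin and Shlapentokh}
Part (a) comes from an unconditional theorem about arbitrary algebraic fields.
Write $\ell^\infty\nmid[L:L_0]$ if the power of $\ell$ dividing $[L':L_0]$ is bounded as $L'$ runs over the finite extensions of $L_0$ in $L$.
A field $L\subseteq\Qbar$ is \emph{not big} if $\ell^\infty\nmid[L:\QQ]$ for some prime $\ell$.
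Mazur, Rubin and Shlapentokh \cite{MRS24} used congruences between units to define $\ZZ$ in the ring of integers of every field which is not big.
The field $\Kab$ is big.
We replace their units by points of an abelian variety, and show that the resulting formula defines a subfield which is not big.

\begin{theorem}[Theorem~\ref{thm:criterion}]\label{thm:criterion_intro}
Let $A$ be an abelian variety over a number field $K$ with $A(K)$ infinite, and let $\ell$ be a prime.
One parameter-free formula defines $\ZZ$ in $\OO_L$ for every tower $K\subseteq L_0\subseteq L\subseteq\Qbar$ in which $A(L_0)$ has finite rank and $\ell^\infty\nmid[L:L_0]$.
\end{theorem}

The use of congruences between points of an elliptic curve to define subrings goes back to Poonen \cite{Poonen02}.
It was developed for infinite extensions and for abelian varieties in \cite{Shlapentokh18} and \cite{MRS24b}.
Those arguments need the rank to be finite over the field $L$ itself.
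Over $\Kab$ this fails for every elliptic curve defined over $K$, because of its quadratic twists.
Our observation is that a congruence modulo a high power of $\ell$ survives taking the trace from $L$ to $L_0$, so that only the rank over $L_0$ matters.

\subsection{Defining the ring of integers}
Videla \cite{Videla00} and Shlapentokh \cite{Shlapentokh18} define rings of integers in infinite extensions by means of norm equations.
These carry no information over $\Kab$, because all of its finite extensions have trivial Brauer group.
We use Kummer surfaces instead.
They can have local obstructions over $\Kab$, and Harpaz and Skorobogatov \cite{HS16} proved the Hasse principle for many of them, assuming the finiteness of Tate--Shafarevich groups.
This leads to an existential formula which detects local squares, and then to Theorem~\ref{thm:main}(b).
Existential formulas which detect the parity of valuations over number fields also appear in recent work on Hilbert's tenth problem; see \cite{BB26}.

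\subsection{The rank hypothesis}\label{subsec:hyp}
Mazur and Rubin \cite{MR23} conjecture that an elliptic curve over $\QQ$ has a finitely generated group of points over every real abelian field with only finitely many subfields of degree $2$, $3$ or $5$.
This extends predictions of David, Fearnley and Kisilevsky \cite{DFK07}.
It gives $(\mathrm R_\QQ)$ for every elliptic curve of positive rank and every $\ell\geq7$.
Hypothesis $(\mathrm R_K)$ asks for one instance of the same behavior over $K$.
We cannot prove it for any $K$.
What we obtain without any hypothesis is the following.

\begin{corollary}\label{cor:dichotomy}
Suppose that some abelian extension of $K$ has a decidable ring of integers.
Then every abelian variety of positive rank over $K$ has infinite rank over $\Kabl$, for every prime $\ell$.
\end{corollary}

Our definitions use universal quantifiers, so they do not bear on Hilbert's tenth problem for $\Kab$ or for its ring of integers.

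\section{Preliminaries}

Formulas are in the language of rings, and ``definable'' allows parameters unless we say otherwise.
For a field $L\subseteq\Qbar$, a \emph{prime} of $L$ is a valuation $w$ extending some $p$-adic valuation, normalized by $w(p)=1$.
We write $\Gamma_w=w(L^\times)$, and we write $L_w$ for the union of the completions at $w$ of the number fields in $L$.
By Hensel's lemma, $1+s$ is a square in $L_w$ whenever $w(s)>w(4)$.

The ring of elements which are integral at every prime above $p$ is
\begin{equation}\label{eq:semilocal}
\OO_{L,p}=\{\,r/(1+ps): r,s\in\OO_L\,\}.
\end{equation}
The field $L$ is interpretable in $\OO_L$ as its field of fractions.
So a subset of $\OO_L$ which is definable in the pair $(L,\OO_L)$ is definable in $\OO_L$, uniformly in $L$.

The following standard device removes parameters from a definition of $\ZZ$.

\begin{lemma}\label{lem:parameters}
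For every formula $\varphi(x;\mathbf c)$ there is a parameter-free formula which defines $\ZZ$ in every ring in which some instance of $\varphi$ defines $\ZZ$.
\end{lemma}
\begin{proof}
The formula says that $x$ satisfies $\varphi(x;\mathbf c)$ for every $\mathbf c$ such that the set defined by $\varphi(\,\cdot\,;\mathbf c)$ contains $0$ and is closed under adding $\pm1$.
\end{proof}

We rely on two theorems from the literature.

\begin{theorem}[{\cite[Thm.~4.8]{MRS24}}]\label{thm:MRS}
One formula defines $\ZZ$ in $\OO_M$ for every field $M\subseteq\Qbar$ which is not big.
\end{theorem}

\begin{theorem}[{\cite[Thm.~A]{HS16}}]\label{thm:HS}
Let $g_1,g_2$ be quartic polynomials over a number field $k$, each with Galois group $S_4$.
Let $v_1,v_2$ be distinct primes of $k$ not dividing $6$, at which both polynomials are integral, and suppose that $\operatorname{ord}_{v_j}(\disc g_i)=\delta_{ij}$.
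Assume that the $2$-primary part of the Tate--Shafarevich group is finite for every quadratic twist of the Jacobians of $z^2=g_1(x)$ and $z^2=g_2(x)$.
If the Kummer surface $z^2=g_1(x)g_2(x')$ has a smooth point over every completion of $k$, then its $k$-points are Zariski dense.
\end{theorem}

We also use Hilbert's irreducibility theorem with weak approximation: for a number field $F$ and a finite set $T$ of primes, every Hilbert subset of $F^n$ is dense in $\prod_{v\in T}F_v^n$; see \cite{Ekedahl90}.

Finally, we record the local structure of $\Kab$.

\begin{lemma}\label{lem:local}
Let $w$ be a prime of $L=\Kab$ above $p$.
\begin{enumerate}[(a)]
\item The residue field of $w$ is algebraically closed.
\item For each prime $n\neq p$, there are arbitrarily small positive elements of $\Gamma_w\setminus n\Gamma_w$.
\item If $p$ is odd, then $s\in L^\times$ is a square in $L_w$ if and only if $w(s)\in2\Gamma_w$.
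\item If $p=2$, then $L_w$ contains a nonsquare.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be the prime of $K$ below $w$.
The field $L$ contains all roots of unity, which gives (a) and shows that $\ZZ[1/p]\subseteq\Gamma_w$.
In an abelian extension of $K_v$, the prime-to-$p$ part of the ramification index divides $Nv-1$.
Hence $\Gamma_w=\frac1m\ZZ[1/p]$ for some integer $m$, which gives (b).
Part (c) follows from (a) and Hensel's lemma.

If (d) failed, then the maximal pro-$2$ extension of $K_v$ would lie in $L_w$.
Its Galois group would then be a finitely generated abelian pro-$2$ group, whose open subgroups need a bounded number of generators.
But the open subgroup fixing $K'$ needs $\dim_{\mathbb F_2}K'^\times/K'^{\times2}=[K':\QQ_2]+2$ generators.
\end{proof}

Since $\Kab/K$ is Galois, the primes of $\Kab$ above a given prime of a number field $F\supseteq K$ are all conjugate over $F$.
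So if $s\in\Kab$ is a local $n$-th power at all primes above a finite set of primes of $F$, then this is already true in a finite extension of $F$ inside $\Kab$.
We use this without further comment.

\section{A ring attached to an abelian variety}\label{sec:ring}

Throughout this section, $A$ is an abelian variety of dimension $g$ over a number field $K$, the number $\ell$ is prime, and $K\subseteq L\subseteq\Qbar$.
We abbreviate
$$\mathfrak o=\OO_{K,\ell},\qquad \OO=\OO_{L,\ell},\qquad \overline\OO=\OO_{\Qbar,\ell}.$$

Let $\cA$ be the N\'eron model of $A$ over the semilocal principal ideal domain $\mathfrak o$.
It is smooth and quasi-projective \cite[\S6.4]{BLR90}, so its zero section lies in an affine open subscheme $\cU$.
If $I$ is the ideal of the zero section in $\cU$, then $I/I^2$ is free of rank $g$ over $\mathfrak o$.
By Nakayama's lemma, we may shrink $\cU$ so that $I$ is generated by $g$ functions $t=(t_1,\dots,t_g)$.
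These are coordinates for the formal group of $\cA$, whose group law has coefficients in $\mathfrak o$.

For a nonzero $d\in\ell^2\overline\OO$, let $\overline A_d\subseteq A(\Qbar)$ be the kernel of $\cA(\overline\OO)\to\cA(\overline\OO/d\overline\OO)$.
Every maximal ideal of $\overline\OO$ contains $d$, so the points of this kernel factor through $\cU$.
Thus
$$\overline A_d=\{P\in\cU(\overline\OO): t(P)\equiv0\bmod d\}.$$
For a prime $w\mid\ell$ of $\Qbar$, put $w(t(P))=\min_i w(t_i(P))$.

\begin{lemma}\label{lem:formal}
Let $P,Q\in\overline A_d$ and let $w\mid\ell$.
\begin{enumerate}[(a)]
\item $t(P+Q)\equiv t(P)+t(Q)\bmod d^2\overline\OO$.
\item $w(t(nP))=w(n)+w(t(P))$ for every $n\geq1$.
\item $\overline A_d$ is torsion-free.
\end{enumerate}
\end{lemma}
\begin{proof}
At each $w\mid\ell$, the vector $t(P+Q)$ is obtained by evaluating the formal group law at $(t(P),t(Q))$.
Its terms of degree at least $2$ have valuation at least $2w(d)$, which gives (a).

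Similarly, $t(nP)-nt(P)$ has valuation at least $2w(t(P))\geq w(t(P))+2$.
This proves (b) when $n=\ell$ or $\ell\nmid n$, and the general case follows by iteration.
Since $t(P)=0$ only for $P=0$, part (c) follows from (b).
\end{proof}

For a nonzero $d\in\ell^2\OO$, put
$$A_d=\overline A_d\cap A(L)=\{P\in\cU(\OO):t(P)\equiv0\bmod d\}.$$
By analogy with \cite[Def.~2.1]{MRS24}, define
$$R_L=\{x\in\OO:\ \forall d\in\ell^2\OO\setminus\{0\}\ \ \forall P\in A_d\ \ \exists Q\in A_d,\ \ t(Q)\equiv x\,t(P)\bmod d^2\OO\}.$$

\begin{prop}\label{prop:ring}
The set $R_L$ is a subring of $\OO$.
It is defined in $(L,\OO_L)$ by a formula which has parameters in $K$ and does not depend on $L$.
\end{prop}
\begin{proof}
The scheme $\cU$ is cut out by finitely many polynomials over $\mathfrak o$, and the $t_i$ are polynomial functions on it.
Definability therefore follows from \eqref{eq:semilocal}.

The choice $Q=P$ shows that $1\in R_L$.
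Let $x,y\in R_L$, fix $d$ and $P$, and let $Q_x,Q_y$ be the corresponding witnesses.
By Lemma~\ref{lem:formal}(a), the point $Q_x-Q_y$ is a witness for $x-y$.
Applying the definition for $y$ to the point $Q_x$ gives $Q\in A_d$ with
$$t(Q)\equiv y\,t(Q_x)\equiv xy\,t(P)\bmod d^2\OO.$$
This is a witness for $xy$.
\end{proof}

We now bound $R_L$ from above.

\begin{prop}\label{prop:minpoly}
Suppose that $A(K)$ is infinite, that $K\subseteq L_0\subseteq L$, that $A(L_0)$ has finite rank, and that $\ell^\infty\nmid[L:L_0]$.
Choose a number field $F$ with $K\subseteq F\subseteq L_0$ such that $A(L_0)/A(F)$ is a torsion group.
Then the minimal polynomial over $L_0$ of every $x\in R_L$ has coefficients in $F$.
\end{prop}
\begin{proof}
Choose $e$ such that $\ell^{e+1}$ divides the degree of no finite extension of $L_0$ in $L$.
For $y\in L$, put
$$\tau(y)=\frac{\Tr_{L'/L_0}(y)}{[L':L_0]},$$
where $L'$ is any finite extension of $L_0$ containing $y$.
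We claim that $\tau(y)\in F$ for all $y\in R_L$.

We have $A(K)=\cA(\mathfrak o)$, and $\cA(\mathfrak o/\ell^2\mathfrak o)$ is finite.
So there is a point $P\in A(K)\cap A_{\ell^2}$ of infinite order.
Fix $n\geq1$ and put $d=\ell^{n+2}$.
Then $\ell^nP\in A_d$ by Lemma~\ref{lem:formal}(b).
Since $y\in R_L$, there is $Q\in A_d$ with
\begin{equation}\label{eq:witness}
t(Q)\equiv y\,t(\ell^nP)\bmod d^2\OO.
\end{equation}

Let $L'=L_0(y,Q)$ and $N=[L':L_0]$.
Choose $\sigma_1,\dots,\sigma_N\in\Gal(\Qbar/L_0)$ restricting to the distinct $L_0$-embeddings of $L'$, and put
$$Q'=\sigma_1Q+\dots+\sigma_NQ\in A(L_0).$$
As $d$ is a rational integer, $\overline A_d$ is stable under $\Gal(\Qbar/K)$.
Hence $Q'\in\overline A_d$.
Adding the conjugates of \eqref{eq:witness} and using Lemma~\ref{lem:formal}(a), we find
\begin{equation}\label{eq:trace}
t(Q')\equiv N\tau(y)\,t(\ell^nP)\bmod d^2\overline\OO.
\end{equation}

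Let $\sigma\in\Gal(\Qbar/F)$.
A positive multiple of $Q'$ lies in $A(F)$, so $\sigma Q'-Q'$ is a torsion point of $\overline A_d$.
By Lemma~\ref{lem:formal}(c), we have $\sigma Q'=Q'$.
Subtracting \eqref{eq:trace} from its conjugate under $\sigma$ gives
$$N\bigl(\sigma\tau(y)-\tau(y)\bigr)\,t(\ell^nP)\equiv0\bmod\ell^{2n+4}\overline\OO.$$
Fix a prime $w\mid\ell$ of $\Qbar$.
We have $w(N)\leq e$ and $w(t(\ell^nP))=n+w(t(P))$, so
$$w\bigl(\sigma\tau(y)-\tau(y)\bigr)\geq n+4-e-w(t(P)).$$
The left side does not depend on $n$.
Therefore $\sigma\tau(y)=\tau(y)$, which proves the claim.

Now let $x\in R_L$.
All powers of $x$ lie in $R_L$ by Proposition~\ref{prop:ring}.
By the claim, all power sums of the conjugates of $x$ over $L_0$ lie in $F$.
Newton's identities finish the proof.
\end{proof}

\section{Applying the theorem of Mazur, Rubin and Shlapentokh}

\begin{theorem}\label{thm:criterion}
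Let $A$ be an abelian variety over a number field $K$ with $A(K)$ infinite, and let $\ell$ be a prime.
One parameter-free formula defines $\ZZ$ in $\OO_L$ for every tower $K\subseteq L_0\subseteq L\subseteq\Qbar$ in which $A(L_0)$ has finite rank and $\ell^\infty\nmid[L:L_0]$.
\end{theorem}
\begin{proof}
Let $M\subseteq L$ be the field of fractions of $R_L$.
Since $R_L$ consists of algebraic numbers, $M=\QQ\cdot R_L$.
So every number field in $M$ has the form $\QQ(x)$ with $x\in R_L$.

Let $F$ be as in Proposition~\ref{prop:minpoly}.
That proposition gives $[F(x):F]=[L_0(x):L_0]$.
Hence $[\QQ(x):\QQ]$ divides $[F:\QQ]\,[L_0(x):L_0]$, and the power of $\ell$ in this product is bounded independently of $x$.
Thus $M$ is not big.

By Proposition~\ref{prop:ring}, the subring $\OO_M=M\cap\OO_L$ is definable in $\OO_L$, uniformly in $L$.
Relativizing the formula of Theorem~\ref{thm:MRS} to this subring defines $\ZZ$.
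Lemma~\ref{lem:parameters} removes the parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:dichotomy}]
Let $A$ and $\ell$ be as in $(\mathrm R_K)$, let $L/K$ be abelian, and put $L_0=L\cap\Kabl$.
Then $A(L_0)$ has finite rank, and every finite extension of $L_0$ in $L$ has degree prime to $\ell$.
So Theorem~\ref{thm:criterion} applies.
A ring in which $\ZZ$ is definable without parameters is undecidable, and the corollary is the contrapositive.
\end{proof}

The same argument applies to any Galois extension $L/K$ with pronilpotent group, taking $L_0$ to be its maximal pro-$\ell$ subextension.

\section{Existential formulas and Kummer surfaces}

For the rest of the paper, $L=\Kab$.
Given $a,b\in L^\times$ and $\mathbf y=(y_0,y_1,y_2,y_3)$ with all $y_j^2\neq a$, put
$$c(y)=\frac{by}{y^2-a},\qquad g_{\mathbf y}(X)=(X^2-a)^2+\sum_{j=0}^3c(y_j)X^j.$$
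Like Kochen's operator, the function $c$ is bounded at any prime where its denominator has no root.
Let $\Theta(a,b,u)$ be the existential formula
$$\exists\,\mathbf y,\mathbf y',x,x',z\ \ \Bigl(z\prod_{j=0}^3(y_j^2-a)(y_j'^2-a)\neq0\ \wedge\ z^2=u\,g_{\mathbf y}(x)\,g_{\mathbf y'}(x')\Bigr).$$

We first show that this formula imposes a local condition on $u$.

\begin{lemma}\label{lem:sound}
Let $w$ be a prime such that $a$ is not a square in $L_w$.
There is a constant $C$, depending only on $w(a)$ and $w(2)$, such that if $w(b)\geq C$ and $\Theta(a,b,u)$ holds, then $u$ is a nonzero square in $L_w$.
\end{lemma}
\begin{proof}
Every $x\in L$ satisfies
\begin{equation}\label{eq:far}
w(x^2-a)\leq w(4a),
\end{equation}
since otherwise $a/x^2$ would be a square in $L_w$ by Hensel's lemma.
Moreover, $w(x^2-a)=2w(x)$ whenever $2w(x)<w(a)$.
So the valuations of $x/(x^2-a)$ and of $x^j/(x^2-a)^2$, for $0\leq j\leq3$, are bounded below in terms of $w(a)$ and $w(2)$.

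If $w(b)$ is large enough, it follows that $g_{\mathbf y}(x)=(x^2-a)^2(1+s)$ with $w(s)>w(4)$, for all $\mathbf y$ and $x$.
Hence $g_{\mathbf y}(x)$ and $g_{\mathbf y'}(x')$ are nonzero squares in $L_w$, and so is $u$.
\end{proof}

The next proposition goes in the other direction.
It is the only place where $(\mathrm S_K)$ is used.

\begin{prop}\label{prop:complete}
Assume $(\mathrm S_K)$.
Let $a,b,u\in L^\times$, and suppose that at every prime $w$ of $L$ at least one of $a$ and $u$ is a square in $L_w$.
Then $\Theta(a,b,u)$ holds.
\end{prop}
\begin{proof}
Choose a number field $F\subseteq L$ containing $K$, $i$, $a$, $b$ and $u$.
Let $T$ be the set of primes of $F$ which divide $2$ or at which $u$ is not a unit.
After enlarging $F$, we may assume that $a$ or $u$ is a square in $F_v$ for every $v\in T$.
We choose $\mathbf y,\mathbf y'\in F^4$ and then a finite extension $k/F$ in $L$ over which Theorem~\ref{thm:HS} applies.

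\smallskip
\emph{Step 1: the Galois group.}
Regard the $y_j$ as indeterminates and put $c_j=c(y_j)$.
Over $F(c_0,\dots,c_3)$, the polynomial $g_{\mathbf y}$ is the generic monic quartic.
It has Galois group $S_4$, and its discriminant $\Delta$ is an absolutely irreducible polynomial of degree greater than $1$ in the $c_j$.
The extension $F(\mathbf y)$ is obtained by adjoining the square roots of the four polynomials $b^2+4ac_j^2$.
It is abelian over $F(c_0,\dots,c_3)$ and does not contain $\sqrt\Delta$.
So $g_{\mathbf y}$ still has Galois group $S_4$ over $F(\mathbf y)$.
The same is then true over $F$ for all $\mathbf y$ in a Hilbert subset $H\subseteq F^4$.

\smallskip
\emph{Step 2: the two auxiliary primes.}
The map $\mathbf y\mapsto(c_0,\dots,c_3)$ is \'etale and surjective over the complement of finitely many hyperplanes.
The hypersurface $\Delta=0$ has a smooth point in this complement.
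Hence there is $\mathbf y^0\in\Qbar^4$, with all $(y_j^0)^2\neq a$, at which $\disc g_{\mathbf y}$ vanishes and has a nonzero partial derivative.

Let $v$ be a prime of $F$ which splits completely in $F(\mathbf y^0)$, and regard $\mathbf y^0$ as a point of $F_v^4$.
If $Nv$ is large, then $a$, $b$ and $\mathbf y^0$ are integral at $v$, while the $(y_j^0)^2-a$ and the partial derivative are units.
Moving the corresponding coordinate by a uniformizer gives an integral $g_{\mathbf y}$ with $\operatorname{ord}_v(\disc g_{\mathbf y})=1$.
Also, a fixed $\mathbf y\in F^4$ with $\disc g_{\mathbf y}\neq0$ gives an integral $g_{\mathbf y}$ with $\operatorname{ord}_v(\disc g_{\mathbf y})=0$ once $Nv$ is large.
Both conditions are open in $F_v^4$.
Fix two such primes $v_1,v_2\notin T$ which do not divide $6$.

\smallskip
\emph{Step 3: the choice of quartics.}
Let $v\in T$ be a prime at which $a$ is a square in $F_v$.
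Take $y_0=y_1=y_2=0$, and take $y_3$ close to $\sqrt a$, so that $c(y_3)$ is very large.
The Newton polygon of $(X^2-a)^2+c(y_3)X^3$ then has a segment of length one.
So $g_{\mathbf y}$ has a simple root in $F_v$ for all $\mathbf y$ in a nonempty open subset of $F_v^4$.

By Hilbert irreducibility with weak approximation, there are $\mathbf y,\mathbf y'\in H$ such that $g_1=u\,g_{\mathbf y}$ and $g_2=g_{\mathbf y'}$ have the following properties.
\begin{enumerate}[(i)]
\item Both are integral at $v_1$ and $v_2$, and $\operatorname{ord}_{v_j}(\disc g_i)=\delta_{ij}$.
\item For every $v\in T$ at which $a$ is a square, $g_1$ has a simple root in $F_v$.
\end{enumerate}

\smallskip
\emph{Step 4: local points.}
Let $Y$ be the surface $z^2=g_1(x)g_2(x')$.
It has a smooth point over any local field in which $g_1$ has a simple root.
It also has one over any local field in which $u$ is a square, because a monic quartic takes square values at large arguments.
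So $Y$ has smooth points at all $v\in T$, and at the archimedean places, which are complex.
Since $Y$ is geometrically irreducible, the Lang--Weil estimates and Hensel's lemma give smooth points at all other primes outside a finite set $T'$, disjoint from $T$.

For each $v\in T'$, choose an odd prime which divides $Nv^{2^j}+1$ for some $j\geq1$ and lies below no prime of $T'\cup\{v_1,v_2\}$.
This is possible because the numbers $(Nv^{2^j}+1)/2$ are odd, greater than $1$, and pairwise coprime.
Let $m$ be the product of the chosen primes, and put $k=F(\zeta_m)\subseteq L$.
For each $v\in T'$, the order of $Nv$ modulo $m$ is even, so $v$ has even residue degree in $k$.
Since $v$ is odd and $u$ is a unit at $v$, the element $u$ is a square in every completion of $k$ above $v$.
Thus $Y$ has a smooth point over every completion of $k$.

\smallskip
\emph{Step 5: global points.}
The extension $k/F$ is unramified at $v_1$ and $v_2$, so (i) holds at the primes of $k$ above them.
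The only nontrivial abelian subextension of the splitting field of $g_i$ over $F$ is $F(\sqrt{\disc g_i})$.
It is ramified at $v_i$, so it is not contained in $k$.
Hence $g_1$ and $g_2$ have Galois group $S_4$ over $k$.

The field $k$ is a finite abelian extension of $K$.
By $(\mathrm S_K)$ and Theorem~\ref{thm:HS}, the surface $Y$ has a $k$-point with $z\neq0$.
This point witnesses $\Theta(a,b,u)$.
\end{proof}

\section{Defining the ring of integers}

We assume $(\mathrm S_K)$ throughout this section.

\subsection{The odd primes}
Put
$$u(a,x)=1+\frac{2^7a\,x^2}{(1+a)^2},$$
and let $\Psi(x)$ be the formula
$$\forall a\,\forall b\ \Bigl(ab(1+a)\neq0\ \to\ \bigl(u(a,x)=0\ \vee\ \Theta(a,b,u(a,x))\bigr)\Bigr).$$

\begin{lemma}\label{lem:odd}
Every $x\in\OO_L$ satisfies $\Psi$.
Conversely, if $\Psi(x)$ holds, then $w(x)\geq0$ for every prime $w\nmid2$.
\end{lemma}
\begin{proof}
Let $x\in\OO_L$, suppose that $ab(1+a)\neq0$, and let $w$ be a prime at which $a$ is not a square.
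Put $s=2^7a/(1+a)^2$.
If $w(a)\neq0$, then $w(s)=7w(2)+|w(a)|>w(4)$.
If $w(a)=0$, then $w\mid2$ by Lemma~\ref{lem:local}(c).
In this case \eqref{eq:far}, applied to the element $i\in L$, gives $w(1+a)\leq w(4)$, and so $w(s)\geq3w(2)>w(4)$.
In both cases $u(a,x)=1+sx^2$ is a square in $L_w$.
Proposition~\ref{prop:complete} now shows that $\Psi(x)$ holds.

Conversely, suppose that $w\nmid2$ and $w(x)<0$.
By Lemma~\ref{lem:local}(b), there is $a\in L$ with $0<w(a)<-2w(x)$ and $w(a)\notin2\Gamma_w$.
Then $w(u(a,x))=w(a)+2w(x)\notin2\Gamma_w$.
So neither $a$ nor $u(a,x)$ is a square in $L_w$.
By Lemma~\ref{lem:sound}, the formula $\Theta(a,b,u(a,x))$ fails when $w(b)$ is large.
\end{proof}

\subsection{The primes above \texorpdfstring{$2$}{2}}
At these primes the value group is $2$-divisible.
We use $\Theta$ to define the $2$-adic topology, and then recover the valuations from cubes.

\begin{lemma}\label{lem:two}
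The ring $\OO_{L,2}$ is definable in $L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}(b) and (d), there is a finite extension $F/K$ in $L$ with the following property.
For every $w\mid2$, the completion of $F$ at $w$ contains a nonsquare of $L_w$, and also an element whose valuation is positive and not in $3\Gamma_w$.
By weak approximation, choose $a,\pi\in F$ such that, for all $w\mid2$,
$$a\notin L_w^{\times2},\qquad w(\pi)>0,\qquad w(\pi)\notin3\Gamma_w.$$
We may also require $a$ to be a unit at the odd primes which ramify in $F/K$.

Then $a$ is a square in $L_w$ for every odd prime $w$.
Indeed, either $w(a)=0$, or $w$ is unramified in $F/K$ and $w(a)\in w(K^\times)$.
Every element of $K$ is a square in $L$, so $w(a)\in2\Gamma_w$ in both cases, and Lemma~\ref{lem:local}(c) applies.

Let $b$ be a large power of $2$.
By Lemma~\ref{lem:sound} and Proposition~\ref{prop:complete}, the formula $\Theta(a,b,u)$ holds exactly when $u$ is a nonzero square in $L_w$ for all $w\mid2$.
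Define
$$B=\{y\in L:\Theta(a,b,1+ay^2)\}.$$
If $w(ay^2)>w(4)$, then $1+ay^2$ is a square in $L_w$.
If $w(ay^2)<-w(4)$, then it is $a$ times a nonzero square.
So there is an integer $N\geq1$ with
$$2^N\OO_{L,2}\subseteq B\subseteq2^{-N}\OO_{L,2}.$$

Next, define
$$C=\{r^3(1+2^{N+1}y): r\in L^\times,\ y\in B\}.$$
By Hensel's lemma, every element of $C$ is a nonzero cube in $L_w$ for all $w\mid2$.
Conversely, suppose that $s\in L^\times$ has this property.
Weak approximation in a large enough number field gives $r\in L^\times$ with $s/r^3\in1+2^{2N+1}\OO_{L,2}$, and so $s\in C$.

For $x\in L^\times$ and $w\mid2$, the number $w(\pi x^3)$ is not in $3\Gamma_w$, and in particular it is not zero.
If it is positive, then $1+\pi x^3$ is a cube in $L_w$.
If it is negative, then it equals $w(1+\pi x^3)$, so $1+\pi x^3$ is not a cube.
Therefore
$$J:=\{x\in L:1+\pi x^3\in C\}=\{x\in L:3w(x)>-w(\pi)\text{ for all }w\mid2\}.$$

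Finally, $\OO_{L,2}=\{x\in L:xJ\subseteq J\}$.
The inclusion from left to right is clear.
For the other, note that $1\in J$.
So $xJ\subseteq J$ implies that all powers of $x$ lie in $J$, which forces $w(x)\geq0$ for all $w\mid2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
By Lemmas~\ref{lem:odd} and~\ref{lem:two}, the set
$$\OO_L=\{x\in\OO_{L,2}:\Psi(x)\}$$
is definable in $L$.
This proves (b).
If $(\mathrm R_K)$ also holds, relativize the formula of part (a) to $\OO_L$ and apply Lemma~\ref{lem:parameters}.
The result is a parameter-free definition of $\ZZ$ in $\Kab$, so the theory of $\Kab$ is undecidable.
\end{proof}

\end{document}
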